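\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\calT{\mathcal T}
\def\calZ{\mathcal Z}
\def\calI{\mathcal I}
\def\JD{J_{\Delta}}
\def\IFKB{I^{\mathrm{FKB}}}
\def\TV{\mathrm{TV}}
\def\U{\mathrm{U}}
\def\Tet{\mathrm{Tet}}
\def\wh{\widehat}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title[The FKB invariant and the 3d index for arbitrary boundary]{The FKB invariant and the 3d index\\ for arbitrary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and van der Veen identified the $q$-series of Frohman and Kania-Bartoszynska with the 3D-index for 3-manifolds bounded by tori. We extend this to boundary of any positive genus: the series is the 3D-index summed against an explicit kernel that depends only on the boundary. When the boundary is cut into pairs of pants, the kernel is an infinite product, and the series is given by the ordinary 3D-index of a cusped hyperbolic manifold. In the same way, every term of the Turaev-Viro sum of an arbitrary ideal triangulation is recovered from a 3D-index.
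\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

The Turaev-Viro invariant~\cite{TV} is a finite sum of products of quantum $6j$-symbols at a root of unity. For $|q|<1$ the sum is infinite. Frohman and Kania-Bartoszynska (FKB) indexed its terms by surfaces, and showed in~\cite{FK} how to sum it for an \emph{efficient} ideal triangulation $\calT_0$ of a compact oriented 3-manifold $M$. Here efficient will mean that every connected normal surface with $\chi\geq0$ is a vertex-linking torus. The components of $\partial M$ may have any positive genus. One obtains a series $\IFKB_{\calT_0}(C)$ for each multicurve $C\subset\partial M$.

The 3D-index of Dimofte-Gaiotto-Gukov~\cite{DGG} is built from a different block, the tetrahedron index $\JD$. For torus boundary it converges exactly for the efficient triangulations, which are then called 1-efficient~\cite{GHRS}, and it is a sum over normal surfaces~\cite{GHHR}. The construction also allows unglued faces~\cite{DGG,DGV}. This relative index was developed by Celoria-Hodgson-Rubinstein~\cite{CHR}.

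Garoufalidis and van der Veen~\cite[Thm.1.1]{GV} proved that the two invariants agree when $\partial M$ consists of tori. Their proof depends on this hypothesis. Adding a boundary torus to a surface does not change the degree of its weight. The FKB sum is therefore dominated by large colors, where the $6j$-symbol tends to $\JD$. A boundary component of genus $g\geq2$ costs a factor $q^{g-1}$, so large colors are negligible, and the FKB series is made of $6j$-symbols with finite colors. We show that it is nevertheless given by the 3D-index.

A \emph{triangulation with boundary} $\calT$ is a finite set of oriented tetrahedra, some of whose faces are glued in pairs by orientation-reversing maps, such that every vertex link is a torus, an annulus or a disk. Truncating the vertices gives a compact manifold $M$. The unglued faces form an ideally triangulated surface $F$, which is the complement of the links in $\partial M$. Let $d$ be the number of disks, and let $P$ be the set of annuli, which we identify with their cores. The two ends $A^\pm$ of an annulus $A$ are punctures of $F$.

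In Section~\ref{sec.review} we define 1-efficiency in this setting, and two families of series. The FKB series $\IFKB_\calT(C,n)$ depends on a multicurve $C$ and on colors $n\in\BN^P$ of the cores. The 3D-index $I_\calT(b,\gamma)$ depends on integer weights $b$ on the edges of $F$ and on an oriented multicurve $\gamma$ on the tori. Empty arguments are omitted. For a puncture $p$, let $\ell_p(e)$ be the number of ends of the edge $e$ at $p$. Put
\begin{gather*}
u=-q^{\frac12},\qquad
\kappa=(1-q)^{d-\chi(M)}(q)_\infty^{-\chi(F)},\qquad
\ell_m=\sum_{A\in P}m_A\ell_{A^+},\\
s_n(z)=\prod_{A\in P}\big(z_A^{n_A}+z_A^{n_A-2}+\dots+z_A^{-n_A}\big),\qquad
\sigma(x_1,\dots,x_r)=\sum_{i<j}x_ix_j,\\
W(y_1,y_2,y_3)=\sum_{t}
\frac{u^{-t}q^{\frac12\sigma(y_1-t,y_2-t,y_3-t)}}{(q)_t(q)_{y_1-t}(q)_{y_2-t}(q)_{y_3-t}}\,.
\end{gather*}
Here $(q)_n=(q;q)_n$, and $1/(q)_n=0$ for $n<0$. All series and limits are $q$-adic.

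\begin{theorem}
\label{thm.1}
Let $\calT$ be a 1-efficient triangulation with boundary, and let $C$ be a multicurve lying on $F$ and on the tori. Then
\be
\label{eq.thm1}
\sum_{n\in\BN^P}\IFKB_\calT(C,n)\,s_n(z)
=\kappa\sum_{m\in\BZ^P}z^m\sum_{b,\gamma}\Psi_C(b)\,I_\calT(b+\ell_m,\gamma)
\ee
in $\BZ[z^{\pm1}]((q^{\frac12}))$, where $\gamma$ runs over the orientations of the part of $C$ on the tori. The kernel $\Psi_C$, given in~\eqref{eq.PsiC}, depends only on the triangulated surface $F$ and on $C\cap F$. If $C\cap F=\emptyset$, it is supported on $b=-2y$ with all $y_e\in\BN$, and equals
\be
\label{eq.Psi}
\Psi(-2y)=\prod_{\text{edges }e}u^{y_e}(q)_{y_e}
\prod_{\text{triangles }(e,e',e'')}W(y_e,y_{e'},y_{e''})\,.
\ee
\end{theorem}

For $F=\emptyset$ this is the theorem of~\cite{GV}, with one term for each direction in which a surface can spin along $C$. The next theorem shows that every efficient triangulation is covered.

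\begin{theorem}
\label{thm.2}
Let $\calT_0$ be an efficient ideal triangulation of $M$, with boundary components of any positive genus, and let $C\subset\partial M$ be a multicurve. Then $M$ has a 1-efficient triangulation with boundary $\calT$, without annuli, such that
\[
\IFKB_{\calT_0}(C)=\IFKB_\calT(C)=\kappa\sum_{b,\gamma}\Psi_C(b)\,I_\calT(b,\gamma)\,.
\]
\end{theorem}

Call $\calT$ a \emph{pants triangulation} if it has no disk links and each component of $F$ is a pair of pants made of two triangles, each incident to all three punctures. In this case the kernel can be summed. Put $z_{A^\pm}=z_A^{\pm1}$ and
\begin{gather*}
\calZ_\calT(z)=\sum_n\IFKB_\calT(n)\,s_n(z),\qquad
\calI_\calT(z)=\sum_m I_\calT(\ell_m)\,z^m,\\
\Phi(z_1,z_2,z_3)=\frac{(qz_1^2,\,qz_2^2,\,qz_3^2;q)_\infty}
{(uz_1z_2z_3,\ uz_2z_3/z_1,\ uz_1z_3/z_2,\ uz_1z_2/z_3;q)_\infty},\\
E(z_1,z_2,z_3)=(1-q)(q)_\infty^2\,\Phi(z_1,z_2,z_3)\,\Phi(z_1^{-1},z_2^{-1},z_3^{-1})\,.
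\end{gather*}
For a pair of pants, $\Phi$ and $E$ are evaluated at the variables of its three punctures.

\begin{theorem}
\label{thm.3}
Let $\calT$ be a 1-efficient pants triangulation.

\noindent{\rm(a)} We have $\calZ_\calT(z)=\kappa\,\calI_\calT(z)\prod_{\text{pants}}\Phi$.

\noindent{\rm(b)} Suppose that gluing the pants in pairs gives a 1-efficient ideal triangulation $\calT'$. Let $\gamma_j$ be the suitably oriented core of the annuli that form the $j$th new cusp, and set $z_A=z_j$ for these annuli. Then
\[
\calZ_\calT(z)=\prod_{\text{glued pairs}}E\cdot\sum_m I_{\calT'}\Big(\sum_j m_j\gamma_j\Big)z^m\,.
\]
\end{theorem}

In (b), $I_{\calT'}$ is the ordinary 3D-index of a cusped manifold. If the double $D\calT$ of $\calT$ along $F$ is 1-efficient, we can apply (b) to the union of $\calT$ and its mirror image. No variables are identified, and we get
\be
\label{eq.double}
\calZ_\calT(z)^2=\prod_{\text{pants}}E\cdot\sum_{m\in\BZ^P}I_{D\calT}\Big(\sum_A m_A\gamma_A\Big)z^m\,.
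\ee
This formula applies to every hyperbolic manifold with geodesic boundary. It also gives a statement about the Turaev-Viro weights $w(c)$ that needs no efficiency, no condition on the boundary and no limit.

\begin{theorem}
\label{thm.4}
In each of the following cases, $(H,P)$ has a 1-efficient pants triangulation $\calT$ such that $D\calT$ is a 1-efficient triangulation of a cusped hyperbolic manifold and $\calZ_\calT=1+O(q^{1/2})$.

\noindent{\rm(a)} $H$ minus its tori is hyperbolic of finite volume with nonempty compact geodesic boundary, and $P$ is any pants decomposition of that boundary.

\noindent{\rm(b)} $\calT_0$ is any ideal triangulation of a compact oriented 3-manifold, $H$ is the handlebody obtained by drilling out its edges, and $P$ is any pants decomposition of $\partial H$ that contains their meridians.

\noindent In case {\rm(b)}, every admissible coloring $c$ of $\calT_0$, extended by zero to $P$, satisfies
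\be
\label{eq.thm4}
w(c)=\IFKB_\calT(c)\prod_e\U(c_e)\,.
\ee
\end{theorem}

Thus, up to the quantum dimensions $\U(c_e)$, each term of the Turaev-Viro sum is a coefficient of the square root of the right side of~\eqref{eq.double}.

Theorem~\ref{thm.1} rests on a discrete wave equation, which carries information from infinite colors back to finite ones. Fix $\calT$ and $C$ as in that theorem. Let $Z(n)$ be the FKB series in which the circle around each puncture $p$ has color $n_p\in\BN$, and put $Z(n)=0$ if some $n_p=-1$.

\begin{proposition}
\label{prop.wave}
The sum $Z(n+1_p)+Z(n-1_p)$ takes the same value at the two ends $p=A^\pm$ of an annulus. It equals $(u+u^{-1})Z(n)$ if $p$ bounds a disk link.
\end{proposition}

Theorem~\ref{thm.3} also uses the following bilinear generating function. It is of a classical type, and we include a proof.

\begin{proposition}
\label{prop.product}
As power series in $x_1,x_2,x_3$,
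\[
\sum_{y\in\BN^3}W(y)^2\prod_{i=1}^3(q)_{y_i}x_i^{y_i}
=\frac{(x_1x_2,\,x_1x_3,\,x_2x_3;q)_\infty}{(x_1,\,x_2,\,x_3,\,x_1x_2x_3/q;q)_\infty}\,.
\]
\end{proposition}

Several ideas come from earlier work. The degree estimates and the use of augmented spines follow~\cite{FK}, and the limit of the $6j$-symbol is due to~\cite{FK,GV}. Summing a 3D-index against a function of the boundary is the coupling to a four-dimensional half-index proposed in~\cite{DGG}. The product $E$ appears in $q$-deformed Yang-Mills theory~\cite{GRRY}.

As in~\cite{GV}, the two sides of each formula come from the same triangulation, or from explicitly related ones. We do not prove independence of the triangulation. In particular, we do not compare the triangulation of Theorem~\ref{thm.4}(a) with a given efficient one.

\section{A review of the two invariants}
\label{sec.review}

\subsection{The building blocks}
\label{sub.blocks}

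Let $[n]=(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$. A triangle with integer colors $a,b,c$ of even sum $2T$ has \emph{corner numbers} $T-a,T-b,T-c$. It is \emph{admissible} if these are nonnegative. For a tetrahedron with colored edges, let $T_j$ be half the sum of the colors on the face opposite to vertex $j$, and let $S_1,S_2,S_3$ be half the sums over the three 4-cycles of edges. Put
\[
S^*=\min_iS_i,\qquad Q_i=S_i-S^*,\qquad t_j=S^*-T_j\,.
\]
We call $Q_i$ the \emph{quad numbers} and $t_j$ the \emph{triangle numbers}. Their sum is $S^*$, and the three corner numbers at vertex $j$ are the $Q_i+t_j$. For admissible colors the blocks are
\begin{gather*}
\U(a)=(-1)^a[a+1],\qquad
\Theta(a,b,c)=\frac{(-1)^T[T+1]!}{[T-a]!\,[T-b]!\,[T-c]!},\\
\Tet=\sum_{k=\max T_j}^{S^*}\frac{(-1)^k[k+1]!}{\prod_i[S_i-k]!\prod_j[k-T_j]!}\,.
\end{gather*}
They differ from the spin network evaluations of~\cite{KL} by a rescaling of the trivalent vertices, which cancels in state sums. Note that $\Theta(0,a,a)=\U(a)$. If an edge of a tetrahedron has color $0$, then $\Tet$ equals $\Theta$ of either face not containing that edge.

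By~\cite[Prop.1.3]{GV}, the symmetric form of the tetrahedron index is
\be
\label{eq.J}
\JD(a,b,c)=(q)_\infty\sum_j\frac{u^jq^{\frac12\sigma(a+j,b+j,c+j)}}{(q)_{a+j}(q)_{b+j}(q)_{c+j}}\,.
\ee

\subsection{The Turaev-Viro weights}
\label{sub.TV}

A \emph{spine} of $M$ is a properly embedded simple polyhedron $X$, with a vertex in each component, such that $M\setminus X\cong(\partial M\setminus\partial X)\times[0,1)$. Its strata are vertices, edges (arcs of triple points), triple circles and faces. Its \emph{regions} are the components of $\partial M\setminus\partial X$.

A \emph{coloring} $c$ assigns integers to the faces, with even sum along every triple line. A vertex is dual to a colored tetrahedron, and a triple line to a colored triangle, each of whose corners faces a region. The coloring is admissible if all corner numbers are nonnegative. Put
\[
\chi(c)=\sum_f\chi(f)c_f-\sum_eT_e+\sum_vS_v^*,\qquad
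\delta(c)=\sum_v\sigma(Q_v)\geq0,
\]
with sums over faces, edges and vertices. An admissible coloring with $\delta=0$ has at most one quad type at each vertex. It is an embedded \emph{normal surface} of Euler characteristic $\chi(c)$. An example is the \emph{link} $\ell_R$ of a region $R$, which colors each face by the number of its sides that face $R$.

If $\partial X$ is a union of circles, the weight of an admissible coloring is
\be
\label{eq.w}
w(c)=\prod_v\Tet_v\prod_e\Theta_e^{-1}\prod_f\U(c_f)^{\chi(f)},
\ee
and other colorings have weight $0$. By the special values above, deleting faces of color $0$ does not change the weight.

Let $C$ be a union of disjoint simple closed curves in the regions, in general position. The \emph{augmented spine} $X(C)$ of~\cite{FK} is the union of $X$ and the mapping cylinder of the projection $C\to X$. The new annuli always have color $1$. A \emph{multicurve} has no contractible components.

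\subsection{The FKB invariant}
\label{sub.FKB}

Suppose that $\partial X$ is a union of circles, and that $X$ is \emph{efficient}: every closed connected normal surface with $\chi\geq0$ is the link of a torus region. Let $L_T$ be the group generated by the links of the torus regions. It acts by addition on the colorings of $X(C)$. For fixed colors on the boundary circles, the FKB series of $X(C)$ is
\be
\label{eq.FKB}
\sum_{c \bmod L_T}\ \lim_{\ell\to\infty}w(c+\ell),
\ee
where all coefficients of $\ell\in L_T$ tend to $+\infty$. Convergence is proved in Section~\ref{sub.stab}. When $X$ is dual to $\calT_0$, this is $\IFKB_{\calT_0}(C)$. For torus boundary it is the sum over unpeelable surfaces of~\cite{FK,GV}. If there are no tori, it is the full Turaev-Viro sum.

Now let $\calT$ be a triangulation with boundary. Its dual spine $X$ meets $F$ in the dual graph $G$. Put $\wh X=X\cup F$, with the interior of $F$ pushed into $M$. This is a spine with one boundary circle for each puncture. Its regions are the vertex links of $\calT$ and the components of $F$. Let $\lambda(c)$ be the total color of the circles that bound disk links. We call $\calT$ \emph{1-efficient} if every connected normal surface of $\wh X$ with $\chi\geq\lambda$ is a vertex link of $\calT$. For $F=\emptyset$ this is the usual notion. If there are no disks, it holds whenever $D\calT$ is 1-efficient (Lemma~\ref{lem.double}).

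If $\calT$ is 1-efficient then $\wh X$ is efficient, and $Z(n)$ is the series~\eqref{eq.FKB} of $\wh X(C)$. We let $\IFKB_\calT(C,n)$ be its value when $A^+$ has color $n_A$ and all other circles have color $0$. For $C=\emptyset$ and $n=0$, it is the FKB sum over the closed surfaces carried by $X$.

\subsection{The 3D-index}
\label{sub.index}

Colorings of $X$ are colorings of the edges of $\calT$. The relative index is
\be
\label{eq.index}
I_\calT(b)=\sum_{\substack{c\bmod L_T\\ c|_F=b}}u^{-\chi(c)}\prod_{\text{tetrahedra}}\JD(Q_1,Q_2,Q_3)\,.
\ee
The edges and the triangles of $F$ make opposite total contributions to $\chi(c)$, so they may be left out of it.

For an oriented multicurve $\gamma$ on the tori, define $I_\calT(b,\gamma)$ by the same formula. The sum is now over the colorings of $X(\gamma)$ that rise by $1$ from the right of $\gamma$ to its left, and $\chi(c)$ is computed after adding many torus links. These colorings are spun normal classes, cut off along $\gamma$. For $F=\emptyset$ we recover the 3D-index in the form of~\cite[Def.8.1]{GHHR} used in~\cite{GV}: the sum of $u^{-\chi}\prod\JD$ over all integer $Q$-normal classes with boundary $\gamma$, modulo tetrahedral solutions.

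\section{Proofs}
\label{sec.proofs}

\subsection{Stabilization of the weights}
\label{sub.stab}

In this subsection $\partial X$ is a union of circles. Put
\begin{gather*}
\wh\U(a)=\frac{1-q^{a+1}}{1-q},\qquad
\wh\Theta=\frac{(q)_{T+1}}{(1-q)(q)_{T-a}(q)_{T-b}(q)_{T-c}},\\
\tau=\sum_{j=0}^{\min t_k}
\frac{u^jq^{\frac12\sigma(Q_1+j,Q_2+j,Q_3+j)}\,(q)_{S^*-j+1}}{(1-q)\prod_i(q)_{Q_i+j}\prod_k(q)_{t_k-j}}\,.
\end{gather*}
The \emph{local factor} of a face is $(u^{-c_f}\wh\U(c_f))^{\chi(f)}$, that of an edge is $u^T/\wh\Theta$, and that of a vertex is $u^{-S^*}\tau$.

\begin{lemma}
\label{lem.stab}
For admissible $c$, the weight $w(c)$ is the product of the local factors. Hence
\[
w(c)=u^{-\chi(c)}q^{\frac12\delta(c)}\,\wh w(c),\qquad \wh w(c)\in1+q\BZ[[q]]\,.
\]
Adding $\ell_R$ preserves $\delta$ and adds $\chi(R)$ to $\chi$. For $k_R\in\BN$, the class of $\wh w(c+\sum k_R\ell_R)$ modulo $q^K$ depends only on the numbers $\min\{k_R,K\}$.
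\end{lemma}

\begin{proof}
If $k=\sum n_i$, then
\[
\frac{(-1)^k[k+1]!}{\prod[n_i]!}=u^{-k}q^{-\frac12\sigma(n)}\frac{(q)_{k+1}}{(1-q)\prod(q)_{n_i}}\,.
\]
Apply this to $\Theta$, and to the term $k=S^*-j$ of $\Tet$, where $n$ consists of the seven numbers $Q_i+j$ and $t_k-j$. Share the factor $q^{\sigma/2}$ of each $\Theta^{-1}$ equally between the two ends of its edge. Regard the seven numbers as numbers of normal disks. Two different quad types cut off different corners in all four faces of the tetrahedron. Any other two different disk types do so in exactly two faces. The exponent of $q$ at the vertex is therefore $\frac12\sigma(Q_1+j,Q_2+j,Q_3+j)$, which proves the first claim.

Adding $\ell_R$ preserves the quad numbers, and raises by one the corner and triangle numbers that face $R$. The $j$th term of $\tau$ has degree at least $j(3j+1)/2$ above the leading one, and $(q)_m\equiv(q)_\infty$ modulo $q^{m+1}$. The other claims follow.
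\end{proof}

When all corner numbers tend to infinity and the quad numbers are fixed, \eqref{eq.J} gives
\be
\label{eq.lim}
\wh\U\to\frac1{1-q},\qquad
\wh\Theta\to\frac1{(1-q)(q)_\infty^2},\qquad
\tau\to\frac{\JD(Q_1,Q_2,Q_3)}{(1-q)(q)_\infty^4}\,.
\ee
A torus that carries curves is no longer a region, so it needs a separate lemma.

\begin{lemma}
\label{lem.torus}
Let $C$ lie on the torus regions of $X$, and let $c$ be an admissible coloring of $X(C)$. Then $\lim w(c+\ell)$ exists as $\ell\to\infty$ in $L_T$. It is zero unless the jump $\pm1$ of $c$ across each component of $C$ is constant. If the jumps are constant, the additional factors $\wh\U$, $\wh\Theta^{-1}$ and $\tau$ created by the augmentation have product $1$ in the limit.
\end{lemma}

\begin{proof}
The new vertices are the $n_1$ crossings of $C$ with triple lines of $X$ and the $n_2$ double points of its projection. Label the tetrahedron dual to a new vertex so that $1$ and $2$ are the two sides of the curve. Its colors satisfy
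\be
\label{eq.jump}
c_{12}=1,\qquad c_{23}=c_{13}+\epsilon,\qquad c_{24}=c_{14}+\epsilon',
\ee
where $\epsilon$ and $\epsilon'$ are the jumps before and after the vertex. As $\ell\to\infty$, the number $x$ of quads separating $12$ from $34$ tends to infinity. The other two quad numbers are $0$ and $|\epsilon-\epsilon'|/2$, and $\chi(c+\ell)$ is eventually constant. If $\epsilon\neq\epsilon'$ at some vertex, then $\delta\to\infty$ and the limit is zero.

Otherwise $\{t_1,t_2\}=\{0,1\}$ at every new vertex. So $\tau$ has one term, and
\[
(1-q)^2(q)_{t_3}(q)_{t_4}\,\tau\to1\,.
\]
At a double point this gives $\tau\to(1-q)^{-3}$. At a crossing, $t_3$ and $t_4$ are the other two corner numbers of the subdivided triple line, so $\tau/\wh\Theta\to(1-q)^{-1}$. There are $n_1+2n_2$ new edges along $C$, each with $\wh\Theta^{-1}\to(1-q)^2$. Finally $\sum\chi(f)$ increases by $n_1+n_2$, and the subdivided faces have $\wh\U\to(1-q)^{-1}$. The total exponent of $1-q$ is
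\[
-3n_2-n_1+2(n_1+2n_2)-(n_1+n_2)=0\,.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem.finite}
Assume one of the following.
\begin{enumerate}
\item[(i)] $X$ is efficient, the colors of $\partial X$ are fixed, $L=L_T$ and $\lambda=0$.
\item[(ii)] $X$ is the spine $\wh X$ of a 1-efficient $\calT$, the colors of its boundary are free, $L$ is generated by all vertex links of $\calT$, and $\lambda$ is as in Section~\ref{sub.FKB}.
\end{enumerate}
Then for every augmentation $X(C)$ and every $K$, the admissible colorings of $X(C)$ with $\delta-\chi+\lambda\leq K$ lie in finitely many cosets of $L$.
\end{lemma}

\begin{proof}
Let $V$ be the space of real colorings of $X$ modulo the span of $L$, with a norm $|\cdot|$. Call a corner free if it faces a region whose link is not a generator of $L$. The functions $\delta$ and $\chi-\lambda$, the free corner numbers, and in case (i) the boundary colors, all descend to $V$. They are continuous and positively homogeneous, $\delta$ of degree two and the others of degree one.

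An admissible coloring $c$ of $X(C)$ jumps by $\pm1$ across the new annuli. So it lies within bounded distance of a coloring $\bar c$ of $X$, and
\[
(\chi-\lambda)(c)=(\chi-\lambda)(\bar c)+O(1),\qquad
\delta(c)\geq\max\{0,\ \delta(\bar c)-O(1+|\bar c|)\}\,.
\]
If the lemma fails, there is a sequence with $\delta-\chi+\lambda\leq K$ and $|\bar c|\to\infty$, along which $\bar c/|\bar c|$ converges. The limit is a nonzero point of $V$ with $\delta=0$, with $\chi\geq\lambda$, with nonnegative free corner numbers, and in case (i) with zero boundary colors.

The condition $\delta=0$ says that at each vertex the minimum of the $S_i$ is attained at least twice. So these conditions define a finite union of rational polyhedral cones, and they have a nonzero solution represented by an even integer coloring. Adding links from $L$ makes it admissible. We obtain a normal surface with $\chi\geq\lambda$ that is not in the span of $L$. But each of its components is either a generator of $L$, with $\chi=\lambda$, or has $\chi<\lambda$. This is a contradiction.
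\end{proof}

The three lemmas show that~\eqref{eq.FKB} converges.

\begin{remark}
Let $\TV^{(N)}$ be the sum of the weights of the colorings of an efficient $\calT_0$ with all colors at most $N$, and suppose that $\partial M$ is one torus. Modulo $q^K$, only finitely many rays $c+\BN\ell$ contribute, and the weight is eventually constant on each. For large $N$, such a ray contributes $\lfloor(N-\max c)/2\rfloor+1$ terms. Hence each coefficient of $\TV^{(N)}-\frac N2\IFKB_{\calT_0}$ eventually depends only on the parity of $N$. This was observed in examples in~\cite[Sec.2.3]{GV}.
\end{remark}

\subsection{The wave equation}
\label{sub.wave}

\begin{lemma}
\label{lem.isotopy}
The series~\eqref{eq.FKB} is unchanged by an isotopy of $C$ supported in the regions that are not tori. Adding a small circle in such a region multiplies it by $u+u^{-1}$.
\end{lemma}

\begin{proof}
During a generic isotopy, the projection of $C$ may become tangent to a triple line or to itself. It may also pass through a vertex, or one of its double points may cross a triple line. The first two events change $X(C)$ by a lune move, and the last two by a 2--3 move. The corresponding identities are the orthogonality relation and the Biedenharn-Elliott identity~\cite{TV,KL}, which hold for generic $q$. For a small circle the identity is $\U(a+1)+\U(a-1)=(u+u^{-1})\U(a)$.

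Each identity concerns a finite sum of weights over the color of one small face, with the other colors fixed. The sum is the weight of the corresponding coloring of the simpler spine, or zero if there is no such coloring. In the last case there is an extra factor $u+u^{-1}$. This correspondence commutes with $L_T$. By Lemma~\ref{lem.finite}(i), all weights outside finitely many cosets vanish modulo $q^K$. So we may let $\ell\to\infty$ term by term and sum over the cosets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.wave}]
Augment $\wh X(C)$ by a curve that lies in the vertex link adjacent to $p$, parallel and very close to the circle $p$. It cuts a collar off the face that contains $p$, along a triple circle. The collar has color $n_p$, and the rest of the face has color $n_p\pm1$. Annuli and triple circles have weight $1$, so the series of the new spine is $Z(n+1_p)+Z(n-1_p)$. Now move the curve to the other end of the annulus, or shrink it in the disk, and apply Lemma~\ref{lem.isotopy}.
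\end{proof}

\subsection{Proof of Theorem~\ref{thm.1}}
\label{sub.thm1}

Fix $m\in\BZ^P$. Let $Z_N$ be the value of $Z$ when each $A^+$ has color $N+m_A$ and every other circle has color $N$. We compute $\lim_N(1-q)^du^{Nd}Z_N$ in two ways.

We first use Proposition~\ref{prop.wave}. For a disk, it shows that color $N$ gives $\U(N)$ times the value for color $0$, and $(1-q)u^N\U(N)\to1$. For an annulus whose ends have colors $i,j$, it reads
\[
Z(i+1,j)+Z(i-1,j)=Z(i,j+1)+Z(i,j-1)\,.
\]
This determines $Z$ from its values at $j=0$. The products $s_is_j$ satisfy the same recursion, and $s_is_j=s_{|i-j|}+s_{|i-j|+2}+\dots+s_{i+j}$. Therefore
\[
Z(i,j)=Z(|i-j|,0)+Z(|i-j|+2,0)+\dots+Z(i+j,0)\,.
\]
The colorings counted by $\IFKB_\calT(C,n)$ have $\lambda=0$, and for different $n$ they lie in different cosets of the group $L$ of Lemma~\ref{lem.finite}(ii). So $\IFKB_\calT(C,n)\to0$ as $|n|\to\infty$. The limit is thus the sum of $\IFKB_\calT(C,n)$ over all $n$ with $n_A\in|m_A|+2\BN$. This is the coefficient of $z^m$ on the left of~\eqref{eq.thm1}.

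For the second computation, let $\ell$ be the sum of the disk and annulus links. The colorings counted by $Z_N$ are the $c+N\ell$, where $c$ has color $m_A$ on $A^+$ and color $0$ on the other circles. We have $\lambda(c+N\ell)=Nd$. By Lemmas~\ref{lem.stab} and~\ref{lem.finite}(ii), only finitely many $c$ modulo $L_T$ contribute to $u^{Nd}Z_N$ modulo $q^K$, uniformly in $N$ and $m$. So the limit can be taken term by term, and the resulting sum converges, also over $m$.

Split the strata of $\wh X(C)$ in two. The \emph{collar} consists of the strata in $F$, the annuli over $C\cap F$, and the faces and edges of $X$ dual to the edges and triangles of $F$. The other strata form the \emph{bulk}. A coloring is a pair, consisting of a coloring $c_1$ of $X(C\setminus F)$ and a coloring $c_2$ of the collar, which agree on the edges of $F$.

By Lemma~\ref{lem.torus}, only those $c_1$ survive whose jumps define an orientation $\gamma$ of $C\setminus F$. Suppose that $\calT$ has $r_3$ tetrahedra, $r_2$ interior triangles and $r_1$ interior edges, and that $F$ has $f_2$ triangles and $f_1$ edges. Then $r_3-r_2+r_1=\chi(M)$ and $4r_3-2r_2=f_2$. By~\eqref{eq.lim} and Lemma~\ref{lem.torus}, $u^{Nd}$ times the product of the local factors of the bulk tends to
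\be
\label{eq.bulk}
(1-q)^{-\chi(M)}(q)_\infty^{-f_2}\,u^{-\chi(c_1)}\prod\JD(Q_1,Q_2,Q_3)\,.
\ee

Let $w_F$ be the product of the local factors of the collar, set to zero on inadmissible colorings. In the collar, $\ell$ is a union of annuli, one for each puncture. As in Lemma~\ref{lem.stab}, $w_F$ has a limit when these annuli are added independently. Define
\be
\label{eq.PsiC}
\Psi_C(b)=(q)_\infty^{-f_1}\sum_{c_2}\lim_{N\to\infty}w_F(c_2+N\ell),
\ee
where $c_2$ has color $b$ on the edges of $F$ and color $0$ at all punctures. The sum is finite, since colors jump by $\pm1$ across $C$. With color $m_A$ on $A^+$, the same sum gives $\Psi_C(b-\ell_m)$. Multiply by~\eqref{eq.bulk} and sum over $c_1$. Since $f_2-f_1=\chi(F)$, we obtain the coefficient of $z^m$ on the right of~\eqref{eq.thm1}.

It remains to evaluate~\eqref{eq.PsiC} when $C\cap F=\emptyset$. The edge of $G$ dual to an edge $e$ of $F$ has colors $(N,N,2N+b_e)$. Admissibility forces $b_e=-2y_e$ with $y_e\in\BN$, and the corner numbers are $(y_e,N-y_e,N-y_e)$. This edge and the face dual to $e$ contribute
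\[
u^{y_e}\,\wh\U/\wh\Theta\longrightarrow u^{y_e}(q)_{y_e}(q)_\infty\,.
\]
Consider next the vertex of $G$ dual to a triangle with values $y_1,y_2,y_3$. Its triangle number facing the region $F$ is $t_0=\min y_i$, its quad numbers are $y_i-t_0$, and its other triangle numbers tend to infinity. This vertex and the edge of $X$ that ends there contribute $u^{-t_0}\tau/\wh\Theta$. Putting $t=t_0-j$ in $\tau$, we see that this tends to $W(y_1,y_2,y_3)$. The faces in $F$ are annuli and contribute $1$. This proves~\eqref{eq.Psi}. \qed

\begin{remark}
For a single tetrahedron with no gluings, the left side of~\eqref{eq.thm1} is $1$. On the right, $\kappa=1-5q+8q^2+\cdots$ and the sum over $y$ is $1+5q+17q^2+\cdots$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm.2}}
\label{sub.thm2}

Let $X_0$ be dual to $\calT_0$. Let $\Sigma$ be the union of the boundary components of genus at least two, and let $\Gamma\subset\Sigma$ be the preimage of the singular set of $X_0$. Take a fine simplicial triangulation of $\Sigma$ containing $\Gamma$ as a full subcomplex, and let $G$ be the dual graph, in general position. We may assume that each disk $R$ of $\Sigma\setminus G$ embeds in a small standard chart of $X_0$, and meets $\Gamma$ in the empty set, an arc or a tripod. We may also assume that $G$ contains a multicurve $C'$ isotopic to $C\cap\Sigma$.

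Let $X$ be the union of $X_0$ and the mapping cylinder of $G\to X_0$. Its triple lines are arcs, its faces are disks, and its regions are disks and tori. So it is dual to a triangulation with boundary $\calT$ of $M$.

Place $C\cap\Sigma$ on $F$, parallel and close to $C'$, and give all punctures color $0$. Admissibility forces color $1$ on the strips between $C$ and $C'$ and on the mapping cylinder of $C'$. It forces color $0$ on the other faces in $F$ and on the rest of the mapping cylinder of $G$. Deleting the latter faces leaves $X_0$, augmented by a multicurve isotopic to $C$. By Lemma~\ref{lem.isotopy}, $\IFKB_\calT(C)=\IFKB_{\calT_0}(C)$. In view of Theorem~\ref{thm.1}, it remains to show that $\calT$ is 1-efficient.

Let $S$ be a connected normal surface of $\wh X$ with $\chi(S)\geq\lambda(S)$. Since $\lambda(S)$ is its number of boundary circles, $S$ is closed or a disk. If it is closed, it is carried by $X_0$, so it is a torus link. Suppose that it is a disk, bounded by the puncture in $R$. Then the edges of $G$ have color $1$ on $\partial R$ and color $0$ elsewhere, so $S$ is a normal surface of $X_0(\partial R)$. Its colors outside the image of $R$ define an admissible coloring $c$ of $X_0$.

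We claim that $c$ is normal. Only the tripod case needs proof. Label the tetrahedron at the center of the tripod by $0,1,2,3$, with $R$ at $0$. The colors of $S$ under $R$ are $c_{0i}+\epsilon_i$ with $\epsilon_i=\pm1$. Normality at a vertex means that the largest of the three sums of opposite colors is attained at least twice. If the $\epsilon_i$ are equal, the three sums for $S$ and for $c$ differ by the same amount, and the claim holds.

Otherwise, say $\epsilon_1\neq\epsilon_2=\epsilon_3$. Consider the vertex where $\partial R$ crosses the edge dual to the triangle $01j$, for $j=2,3$. By~\eqref{eq.jump}, its three sums are $c_{1j}+1$ and $c_{01}+c_{0j}\pm1$. Normality of $S$ gives $c_{1j}=c_{01}+c_{0j}$. Hence
\[
c_{12}+c_{03}=c_{13}+c_{02}=c_{01}+c_{02}+c_{03}\geq c_{01}+c_{23},
\]
which proves the claim.

The closed normal surface $c$ meets a small ball around the image of $R$ in disks, and outside the ball it is contained in the disk $S$. So all its components are spheres. Since $\calT_0$ is efficient, $c=0$. Thus $S$ is the link of $R$. \qed

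\subsection{A product formula}
\label{sub.product}

In this section we prove Proposition~\ref{prop.product}. Consider the symmetric function
\[
\phi(a,b,c)=\sum_{t\geq0}\frac{(a,b,c;q)_t}{(q)_t}\,q^t\,.
\]
From $(q)_y/(q)_{y-t}=(-1)^tq^{yt-t(t-1)/2}(q^{-y};q)_t$, the coefficient of $x^y$ in the proposition is
\[
v(y)=\frac{q^{\sigma(y)}}{(q)_{y_1}(q)_{y_2}(q)_{y_3}}\,\phi(q^{-y_1},q^{-y_2},q^{-y_3})^2\,.
\]
We put $v(y)=0$ if some $y_i<0$. When one of $aq,b,c$ lies in $q^{-\BN}$, we have
\begin{align}
\phi(a,b,c)&=\phi(aq,b,c)-aq(1-b)(1-c)\,\phi(aq,bq,cq),\label{eq.c1}\\
\phi(a,b,c)&=b\,\phi(aq,b,c)+c(1-b)\,\phi(aq,bq,c)\,.\label{eq.c2}
\end{align}
The first follows from $(a;q)_t-(aq;q)_t=-a(1-q^t)(aq;q)_{t-1}$. In the second, the $t$th terms of the two sides differ by $g_{t+1}-g_t$, where $g_0=0$ and $g_t=(aq;q)_{t-1}(b,c;q)_t/(q)_{t-1}$, and $g_t=0$ for large $t$.

Let $V=\sum v(y)x^y$. We will show that
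\be
\label{eq.qdiff}
(1-x_1)(1-x_1x_2x_3/q)\,V(x_1,x_2,x_3)=(1-x_1x_2)(1-x_1x_3)\,V(qx_1,x_2,x_3)\,.
\ee
The infinite product satisfies the same equation. By symmetry, the quotient of the two is then invariant under each $x_i\mapsto qx_i$, and so equals its constant term $1$.

Write $n=y_1$ and $v_{ijk}=v(y_1-i,y_2-j,y_3-k)$. The coefficient of $x^y$ in~\eqref{eq.qdiff} is the equation
\be
\label{eq.six}
(1-q^n)v_{000}-v_{100}+q^{n-1}(v_{110}+v_{101})-q^{-1}v_{111}+(q^{-1}-q^{n-2})v_{211}=0\,.
\ee
It is trivial for $n=0$. For $n\geq1$, put $(a,b,c)=(q^{-y_1},q^{-y_2},q^{-y_3})$, $\phi_0=\phi(a,b,c)$, $\phi_1=\phi(aq,b,c)$ and $h=b+c-bc$. Then
\begin{align*}
c(1-b)\,\phi(aq,bq,c)&=\phi_0-b\phi_1,\\
b(1-c)\,\phi(aq,b,cq)&=\phi_0-c\phi_1,\\
aq(1-b)(1-c)\,\phi(aq,bq,cq)&=\phi_1-\phi_0,\\
bcq(1-aq)(1-b)(1-c)\,\phi(aq^2,bq,cq)&=\phi_0-h\phi_1\,.
\end{align*}
The first three are~\eqref{eq.c2} and~\eqref{eq.c1}. The last follows from them and from~\eqref{eq.c2} at $(c,aq,bq)$; for $n=1$ both its sides vanish. Divided by $(1-q^n)q^{\sigma(y)}/\prod(q)_{y_i}$, the left side of~\eqref{eq.six} therefore equals
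\[
\phi_0^2-bc\,\phi_1^2+\frac{(\phi_0-b\phi_1)^2}{b-1}+\frac{(\phi_0-c\phi_1)^2}{c-1}
+\frac{(\phi_0-h\phi_1)^2-bc(\phi_0-\phi_1)^2}{(b-1)(c-1)}\,.
\]
This is also valid when $y_2y_3=0$, because each fraction is a polynomial in $b,c$ that vanishes where its denominator does. Multiply by $(b-1)(c-1)=1-h$. The coefficients of $\phi_0^2$, of $-2\phi_0\phi_1$ and of $\phi_1^2$ are
\[
b+c-bc-h,\qquad h+bc-b-c,\qquad (h+b+c)(h+bc-b-c),
\]
and all three are zero. \qed

\subsection{Proof of Theorem~\ref{thm.3}}
\label{sub.thm3}

(a) Every coloring of $F$ has the form $\sum b_p\ell_p$, where $b_p$ is the corner number at $p$ of both triangles of its pair of pants. Adding an annulus link does not change a term of~\eqref{eq.index}. So $I_\calT(\sum b_p\ell_p)=I_\calT(\ell_m)$ with $m_A=b_{A^+}-b_{A^-}$.

Consider a pair of pants with punctures $1,2,3$, and with $y_i$ on the edge opposite to $i$. There $2y=\sum_i(y_j+y_k-y_i)\ell_i$, where $\{i,j,k\}=\{1,2,3\}$. Hence
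\[
\sum_mz^m\,I_\calT(\ell_m-2y)=\calI_\calT(z)\prod_{\text{pants}}\prod_{i=1}^3(z_jz_k/z_i)^{y_i}\,.
\]
Insert this and~\eqref{eq.Psi} in~\eqref{eq.thm1}. The sum over $y$ factors over the pants. Each factor is the series of Proposition~\ref{prop.product} at $x_i=uz_jz_k/z_i$, which is $\Phi$. The substitution converges, since the term $y$ has degree at least $\frac12\sum y_i-\min y_i\geq\frac16\sum y_i$.

(b) The series $\calZ_\calT$ does not depend on which end of $A$ is called $A^+$, since $Z(i,0)=Z(0,i)$ by Section~\ref{sub.thm1}. Choose the labels so that positive ends are glued to negative ends. Two glued pants then have inverse variables, and $\kappa$ has one factor $(1-q)(q)_\infty^2$ for each pair. So $\kappa\prod\Phi=\prod E$. By (a), it suffices to identify $\calI_\calT(z)$, at $z_A=z_j$, with the generating series of $I_{\calT'}$.

A $Q$-normal class of $\calT'$, modulo tetrahedral solutions, has unique quad numbers with minimum zero in each tetrahedron. Matching the normal arcs prescribes the differences between the triangle numbers of adjacent triangles of a vertex link. The $Q$-matching equations say that these differences form a cocycle. Its class is Poincar\'e dual to the boundary of the $Q$-normal class. It is a coboundary on each link of $\calT$ exactly when this boundary has the form $\sum m_j\gamma_j$. A primitive is then a coloring $c$ of $\calT$, unique up to vertex links.

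Conversely, let $c$ be a coloring of $\calT$. Both triangles at a puncture $p$ have corner number $b_p$, so the mismatch of $c$ is constant along each glued circle. Its quad numbers therefore define a cocycle on the links of $\calT'$. The period across the $j$th cusp is $m_j=\sum m_A$, summed over the annuli of that cusp. Thus the terms of the two series are in bijection, and corresponding terms have the same product $\prod\JD$.

It remains to compare Euler characteristics. By~\cite[Appendix]{GHHR}, $\calT'$ has a generalized angle structure $\alpha$ with vanishing peripheral rotational holonomy. The formal Euler characteristic of a $Q$-normal class is then $-\frac1\pi\sum\alpha_iQ_i$, where $\alpha_i$ is the angle at the two edges missed by the quad. Let $\theta_{ij}$ be the total angle in $\calT$ at the edge $ij$ of a pair of pants. The rotational holonomy around the puncture $i$ is $\pm(2\pi-\theta_{ij}-\theta_{ik})$, so all $\theta_{ij}=\pi$.

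Now let $\alpha$ be any angles on $\calT$ with sum $\pi$ at each vertex of a tetrahedron, $2\pi$ around interior edges and $\pi$ around edges of $F$. Count the edges and triangles of $F$ with weight $\frac12$ in $\chi(c)$, which does not change it, and distribute the count over the normal disks. A triangle receives $1-\frac32+\frac12=0$, and a quad receives $1-2+(2\pi-2\alpha_i)/2\pi$. Hence
\be
\label{eq.GB}
\chi(c)=-\frac1\pi\sum\alpha_iQ_i,
\ee
as required. \qed

\subsection{Proof of Theorem~\ref{thm.4}}
\label{sub.thm4}

Call a triangulation without disks \emph{angled} if it has nonnegative angles with the sums required for~\eqref{eq.GB}.

\begin{lemma}
\label{lem.double}
If $\calT$ has no disks and $D\calT$ is 1-efficient, then $\calT$ is 1-efficient. If $\calT$ is an angled pants triangulation with hyperbolic double, then $D\calT$ is 1-efficient and $\calZ_\calT=1+O(q^{1/2})$.
\end{lemma}

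\begin{proof}
Let $c$ be a normal surface of $\wh X$, and let $c_1$ be its restriction to $\calT$. Let $y_e\geq0$ be the corner numbers facing the region $F$. The count at the end of Section~\ref{sub.thm1} gives
\[
\chi(c)=\chi(c_1)-\sum_ey_e+\sum_{\text{triangles}}\min y\leq\chi(c_1)-\tfrac13\sum_ey_e\,.
\]
By doubling, $\chi(c_1)\leq0$, with equality only for unions of vertex links. So $\chi(c)\geq0$ forces $y=0$, and $c$ is a union of vertex links.

For the second claim, $D\calT$ has a semi-angle structure. A triangulation of an oriented atoroidal cusped manifold with such a structure is 1-efficient~\cite[Thm.1.5]{GHRS}. By~\eqref{eq.GB}, each term of $\calI_\calT$ has degree $\frac12(\delta-\chi)\geq0$. If the degree is zero, adding links gives a normal surface with $\chi=0$, so the term is that of the zero coloring. Now apply Theorem~\ref{thm.3}(a).
\end{proof}

We use one consequence of Thurston's hyperbolization theorem~\cite{Mor}. Take a finite-volume hyperbolic manifold with geodesic boundary, and turn disjoint simple closed geodesics of the boundary into annular cusps. The pared manifold remains acylindrical, so it again has such a metric, and its double is hyperbolic.

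We also use \emph{layering}: glue a tetrahedron onto two adjacent triangles of $F$, which flips their common edge. Give it angle $\pi$ at the old and the new edge, and angle $0$ elsewhere. An angled triangulation stays angled. Any two ideal triangulations of $F$ are related by flips~\cite{Hat}, so we may change the triangulation of $F$ at will.

\subsubsection*{Case (a)} We apply the construction of Epstein-Penner~\cite{EP} to the metric with cusps at $P$ (compare~\cite{AS}), and check that it is finite. Let $\Omega\subset\mathbb H^3\subset\BR^{3,1}$ be the universal cover. Let $B$ be the discrete set of light vectors of disjoint cusp neighborhoods. Write $x\cdot y$ for minus the Lorentz product.

Every point of $\Omega$ is a positive combination of vectors of $B$. For boundary points this holds because the boundary planes are tiled by ideal triangles. For interior points it holds because the cusps are dense in the limit set, whose convex hull is $\Omega$.

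We claim that there is $\varepsilon\in(0,1)$ such that every linear form $\psi$ with $\psi\geq1$ on $B$ satisfies $\psi\geq\varepsilon$ on $\Omega$. A compact fundamental set for the thick part lies in the convex hull of finitely many points of $\Omega$, which gives the bound there. A point in the cusp $v$ is $e^{-t}x+\sinh(t)\,v$, with $t\geq0$ and $x\in\Omega$ on the horosphere $x\cdot v=1$. So the bound extends to the cusps.

The recession cone of the closed convex hull of $B$ contains $\Omega$. So a ray through an interior point of $\Omega$ enters this hull at a support plane $\psi=1$, with $\psi\geq1$ on $B$. The form $\psi$ cannot vanish on a limit direction, since it would then tend to zero along a geodesic ray in $\Omega$. The face is therefore the convex hull of finitely many vectors of $B$. If $v,v'$ are two of them, then $(v+v')/\sqrt{2\,v\cdot v'}\in\Omega$, so $v\cdot v'\leq2/\varepsilon^2$. Hence there are finitely many orbits of faces. They decompose the manifold into convex ideal polyhedra.

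As in~\cite[Sec.6]{GHRS}, triangulate the polyhedra and insert flat tetrahedra between faces whose triangulations do not match. The dihedral angles make the result angled. Layering turns it into a pants triangulation, and Lemma~\ref{lem.double} applies.

\subsubsection*{Case (b)} Replace each tetrahedron of $\calT_0$ by the octahedron spanned by the midpoints of its edges. Four faces of each octahedron are glued and four are free. This decomposes $H$, with annular cusps at the meridians. Regular ideal octahedra give a metric with geodesic boundary, as in~\cite{CT}. Cut each octahedron into four tetrahedra along a diagonal, and call the resulting angled triangulation $\calT_1$. By the triangle inequalities, $Z(n)$ is a finite sum for $\calT_1$.

We first prove~\eqref{eq.thm4} for $\calT_1$, following the method of Roberts~\cite{Rob}. The double of $H$ along all of $\partial H$ is a connected sum of copies of $S^1\times S^2$. Its Kauffman bracket skein module at generic $q$ has the empty link as a basis~\cite{Prz}. We evaluate the meridians, colored by $c$, in two ways. We use the standard rule that a graph meeting a sphere in three strands can be cut there and closed with two trivalent vertices, at the cost of $\Theta^{-1}$. The spheres are the doubles of the glued faces.

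Cutting the meridians directly leaves one tetrahedral net for each tetrahedron. The value is $w(c)/\prod\U(c_e)$.

Alternatively, regard the meridians as the circles $A^+$ on $F$, and give the circles $A^-$ color $0$. Fuse the two circles at the ends of each edge of $F$, which gives a sum with coefficients $\U/\Theta$. Reduce the triangle that forms in each triangle of $F$, which gives a factor $\Tet/\Theta$. The graph $G$ remains. Cutting it gives a factor $\Theta^{-1}$ for each glued face, and the net dual to each octahedron. By recoupling, that net equals $\sum\U\,\Tet^4/\Theta^4$, summed over the color of the diagonal, with the factors of the four tetrahedra and four triangles around it. These are exactly the factors of~\eqref{eq.w} for $\wh X$. So the value is $\IFKB_{\calT_1}(c)$.

We now add the remaining curves of $P$ one at a time, without changing this value. A layering changes $\wh X$ by a 2--3 move, so it preserves $Z(n)$.

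If some remaining curve is nonseparating in its component of $F$, let $\beta$ be that curve. Otherwise all components are planar, and we take any remaining curve $\beta$. In both cases, there are disjoint arcs from punctures $p,p'$ to the two sides of $\beta$. So after layering, $\beta$ is the core of an annulus made of two triangles. It has two interior edges, and boundary loops $l,l'$ based at $p,p'$. We allow $p=p'$ and $l=l'$. Glue on the cone over the abstract annulus, with a new vertex $v$ (compare~\cite{DGV}). The manifold is unchanged, and the link of $v$ is an annulus with core $\beta$.

Give the two new tetrahedra angle $0$ at $l$, at $l'$ and at the opposite edges, and angle $\pi/2$ at all other edges. The two covered edges gain $\pi$, and the new boundary edges $vp$ and $vp'$ have angle $\pi$. So the triangulation stays angled.

Color the two new punctures by $0$. This forces the colors $n_p$ and $n_{p'}$ on $vp$ and $vp'$. The two new tetrahedra and the two triangles between them then have the same factors as the vertices and edges of $G$ that they replace. The only additional factors come from the two new self-folded triangles of $F$. For the one bounded by $l$, they are
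\[
\frac{\Tet}{\Theta(n_p,n_p,c_l)}\cdot\frac{\U(n_p)}{\Theta(0,n_p,n_p)}=1,
\]
since this $\Tet$ has an edge of color $0$. The same holds for $l'$. Thus $Z$ is preserved term by term. All sums remain finite, because the color of a covered edge is bounded by the triangle inequality.

After the last curve, layering gives an angled pants triangulation $\calT$ of $(H,P)$ that satisfies~\eqref{eq.thm4}. Its double is hyperbolic, and Lemma~\ref{lem.double} completes the proof. \qed

\end{document}
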